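# The orbifold Landau–Ginzburg cup product from a projection formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Li and Li computed the cup product on the twisted Hochschild cohomology of every invertible polynomial. We give a short proof of their theorem, with its exact signs and constants. The generator of a twisted sector is the image of a 0-cochain under a composite of connecting homomorphisms. A projection formula then moves the computation to the untwisted Koszul complex, where it becomes a determinant. The argument applies to every polynomial and every diagonal symmetry. For Fermat, chain and loop polynomials the determinant has at most two terms.

## 1. Statements and previous work

### Setting

Let $A=\mathbb C[x_1,\dots,x_N]$ and $W\in A$. Let $G_W$ be the group of diagonal substitutions ${}^gx_i=g_ix_i$ preserving $W$, with identity $e$. For a subgroup $G\subseteq G_W$, the crossed product is $A[G]=\bigoplus_{g\in G}Ag$, with $(ag)(a'h)=a\,{}^ga'\,gh$. Put
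$$I_g=\{i: g_i\ne1\},\qquad l_g=|I_g|,\qquad A_g=A/(x_i:i\in I_g).$$
Let $W_g$ be the image of $W$ in $A_g$, and let $\operatorname{Jac}(W_g)$ be its Jacobian ring.

For an $A$-bimodule $M$ with $Wm=mW$ for all $m\in M$, put $C(M)=\bigoplus_{p\ge0}\operatorname{Hom}_{\mathbb C}(A^{\otimes p},M)$. For cochains $\phi,\psi$ of degrees $p,q$, define
$$
\begin{aligned}
b\phi(a_0,\dots,a_p)&=a_0\phi(a_1,\dots,a_p)+\sum_{i=1}^p(-1)^i\phi(\dots,a_{i-1}a_i,\dots)+(-1)^{p+1}\phi(a_0,\dots,a_{p-1})a_p,\\
d_W\phi(a_1,\dots,a_{p-1})&=\sum_{i=0}^{p-1}(-1)^i\phi(a_1,\dots,a_i,W,a_{i+1},\dots,a_{p-1}),\\
(\phi\cup\psi)(a_1,\dots,a_{p+q})&=\phi(a_1,\dots,a_p)\,\psi(a_{p+1},\dots,a_{p+q}).
\end{aligned}
$$
The last formula applies whenever the values can be multiplied. The operators $b$ and $d_W$ square to zero, anticommute, and satisfy the graded Leibniz rule.

Write $H(M)$ for the $\mathbb Z/2$-graded cohomology of $d=b+d_W$. The algebra to be computed is
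$$\mathsf{HH}_c(A_W,A_W[G])=H(A[G])=\bigoplus_{g\in G}H(Ag).$$
These are the conventions of [HLL].

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_N$, and let $\theta_I$ be the product of the $\theta_i$, $i\in I$, in increasing order. The *symbol* of a $p$-cochain is
$$\sigma(\phi)=\sum_{i_1,\dots,i_p}\phi(x_{i_1},\dots,x_{i_p})\,\theta_{i_1}\cdots\theta_{i_p}\in M\otimes\Lambda^p .$$
The $\theta_i$ commute with all coefficients, including group elements, so $\sigma(\phi\cup\psi)=\sigma(\phi)\sigma(\psi)$. We say that a cochain $\phi=\sum\phi_j$ has *order $\le p$ and leading symbol $v$* if $\phi_j=0$ for $j>p$ and $\sigma(\phi_p)=v$.

**Definition.** The generator $1_g\in H(Ag)$ is the class of a $d$-cocycle $u_g$ of order $\le l_g$ with leading symbol $\theta_{I_g}\,g$.

We prove below that this class exists and is unique. It is the generator used in [HLL]: their representative is obtained from $\theta_{I_g}g+(\text{lower terms})$ by a degree-preserving right inverse of $\sigma$.

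### The theorem

By the Kreuzer–Skarke classification [KS], the invertible polynomials considered in [HLL] are sums, in disjoint sets of variables, of *elementary* polynomials
$$W=\sum_{i=1}^N x_i^{n_i}x_{i+1},\qquad n_i\ge2 .$$
Here $x_{N+1}=1$ for a *chain*, and $x_{N+1}=x_1$ with $N\geq 2$ for a *loop*. A Fermat polynomial is a chain with $N=1$.

A symmetry of an elementary polynomial satisfies $g_{i+1}=g_i^{-n_i}$. So for $g\ne e$ we have $I_g=\{1,\dots,l\}$ with $l=l_g\ge1$, and $l=N$ for a loop. The twisted Hessian of [HLL] is
$$
\operatorname{Hess}^g(W)=\frac1{\prod_{i=1}^{l}(1-g_i)}\cdot
\begin{cases}
n_1\cdots n_l\;x_1^{n_1-2}x_2^{n_2-1}\cdots x_l^{n_l-1}x_{l+1}&\text{(chain)},\\[2pt]
\bigl(n_1\cdots n_N+(-1)^{N+1}\bigr)\,x_1^{n_1-1}\cdots x_N^{n_N-1}&\text{(loop)}.
\end{cases}
$$

**Theorem A** (He–Li–Li). *Let $W$ be invertible and $g,h\in G_W$.*

1. *The map $f\mapsto f1_g$ identifies $\operatorname{Jac}(W_g)$ with $H(Ag)$, and $(f1_g)\cup(f'1_h)=ff'\,(1_g\cup1_h)$.*
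2. *If $W$ is elementary and $g,h,gh\ne e$, then $1_g\cup1_h=0$.*
3. *If $W$ is elementary and $g\ne e$, then*
$$1_g\cup1_{g^{-1}}=(-1)^{l_g(l_g-1)/2}\operatorname{Hess}^g(W)\,1_e .$$
4. *In general, $H(A[G_W])$ is the graded tensor product of the corresponding algebras of the elementary summands.*

This determines the subalgebra $H(A[G])$ for every $G\subseteq G_W$. The main difficulty is part 3.

### Known proofs

He, Li and Li [HLL] construct an explicit homotopy between the bar and Koszul resolutions and perturb it by $d_W$. They find explicit cocycles, write the product as a sum over graphs, and evaluate that sum using the Jacobian relations.

The shortest proof known to me is due to Basalaev and Takahashi [BT], with different sign conventions. It starts from the main theorem of Shklyarov [S], which expresses all structure constants through second difference derivatives of $W$. They convert this expression into a tridiagonal or cyclic tridiagonal determinant depending on $g$. They then evaluate it by induction modulo the Jacobian ideal, separately for chains and loops.

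Lee [L] rederived Shklyarov's formula from explicit morphisms of matrix factorizations. Basalaev and Ionov [BI] treated Fermat polynomials with non-abelian groups.

### What is new

We prove a more general formula directly from the definitions. Differentiating ${}^gW=W$ gives ${}^g(\partial_iW)=g_i^{-1}\partial_iW$. Hence $\partial_iW$ vanishes on the fixed locus of $g$ for $i\in I_g$, and we can choose $Q_{ij}\in A$ with
$$\partial_iW=\sum_{j\in I_g}Q_{ij}\,x_j\qquad(i\in I_g).\tag{1}$$

**Theorem B.** *For every polynomial $W$, every $g\in G_W$ and every matrix $Q$ satisfying (1),*
$$1_g\cup1_{g^{-1}}=(-1)^{l_g(l_g-1)/2}\,\frac{\det Q}{\prod_{i\in I_g}(1-g_i)}\;1_e .$$

Here $W$ need not be homogeneous, and its critical points need not be isolated. To my knowledge, this general formula and its proof are new.

The proof uses no explicit homotopy, no formula for the lower terms of $u_g$, and no previous product formula. Its only outside input is the classical theory of Koszul resolutions. Part 3 of Theorem A follows by inspection of $Q$, without any Jacobian relation. Section 5 also recovers the $G$-Frobenius structure of [HLL] and extends it to all weighted homogeneous isolated singularities.

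Several ingredients are familiar. The determinant in (1) is a transition determinant of the kind studied by Wiebe [Wi], and the map $\beta$ below is the usual Gysin map of a regular sequence. The factor $\prod(1-g_i)^{-1}$ also occurs in the pairing on Hochschild homology computed in [PV]. For parts 1 and 2 of Theorem A we use the standard spectral sequence [CT, S] and the character argument of [BTW], respectively. We prove both parts in full.

## 2. Two preliminary lemmas

We use the following classical fact.

**(K)** *For every $A$-bimodule $M$, the symbol is a quasi-isomorphism*
$$\sigma:(C(M),b)\longrightarrow(M\otimes\Lambda,\kappa),\qquad \kappa(m\,\omega)=\sum_i(x_im-mx_i)\,\theta_i\omega .$$

Indeed, the Koszul complex of the regular sequence $x_i\otimes1-1\otimes x_i$ and the bar complex are both free bimodule resolutions of $A$. Antisymmetrization maps the first to the second and lifts the identity of $A$. It is therefore a homotopy equivalence [We, §§2.2, 4.5], and $\sigma$ is its transpose.

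For $M=Ag$, the differential $\kappa$ is multiplication by $\sum_{i\in I_g}(1-g_i)x_i\theta_i$. The variables form a regular sequence, so
$$H^\bullet(C(Ag),b)\cong A_g\otimes\Lambda(\theta_j:j\notin I_g)\;\theta_{I_g}\,g.\tag{2}$$
In particular, this cohomology vanishes in degrees below $l_g$.

From now on, "cocycle" means $d$-cocycle. If a cocycle $\phi$ has order $\le p$, then $b\phi_p=0$.

**Lemma 1.** *The class $1_g$ does not depend on the choice of $u_g$.*

*Proof.* Let $\phi$ be the difference of two choices. Its component of degree $l_g$ has symbol zero, so it equals some $b\psi$ by (K). The cocycle $\phi-d\psi$ has order $\le l_g-1$. By (2), its top component is again $b$-exact. Repeating this reduces $\phi$ to zero. ∎

Now let $B$ be a quotient ring of $A$. On $B\otimes\Lambda$ put $\iota=\sum_i\partial_iW\,\partial/\partial\theta_i$. The Hochschild–Kostant–Rosenberg map $\epsilon:B\otimes\Lambda\to C(B)$ is
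$$\epsilon(f\theta_{i_1}\cdots\theta_{i_p})(a_1,\dots,a_p)=\frac f{p!}\det(\partial_{i_r}a_s)_{r,s}.$$
Clearly $\sigma\epsilon=\mathrm{id}$. Also $b\epsilon=0$, because $\epsilon(v)$ is a combination of cup products of derivations. Since $\epsilon(v)$ is alternating, $d_W\epsilon(v)=p\,\epsilon(v)(W,\dots)$ for $v$ of degree $p$. Expanding the determinant along its first column gives
$$d\epsilon=\epsilon\iota.\tag{3}$$

**Lemma 2.** *A cocycle $\phi\in C(B)$ of order $\le p$ with leading symbol $v_p$ is cohomologous to $\epsilon(v_p+v_{p-1}+\dots+v_0)$, where $v_j\in B\otimes\Lambda^j$ and $\iota v_j=0$ for all $j$.*

*Proof.* Here $\kappa=0$, so $\sigma b=0$. By (K), $\phi_p-\epsilon v_p=b\psi$ for a $(p-1)$-cochain $\psi$. Then $\phi'=\phi-\epsilon v_p-d\psi$ has order $\le p-1$, and $d\phi'=-\epsilon\iota v_p$. In degree $p-1$ this reads $b\phi'_{p-2}=-\epsilon\iota v_p$. Applying $\sigma$ gives $\iota v_p=0$. Thus $\phi'$ is a cocycle, and we conclude by induction on $p$. ∎

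## 3. Proof of Theorem B

Renumber the variables so that $I_g=\{1,\dots,l\}$, keeping the order of the moving variables. Put $B_k=A/(x_1,\dots,x_k)$. For $h\in\{e,g\}$ and $1\le k\le l$ there is an exact sequence of bimodules
$$0\longrightarrow B_{k-1}h\xrightarrow{\;x_k\cdot\;}B_{k-1}h\longrightarrow B_kh\longrightarrow0 .$$
The functor $C(-)$ is exact, so we obtain connecting homomorphisms
$$\beta_k:H(B_kh)\to H(B_{k-1}h),\qquad \beta_k[\phi]=[x_k^{-1}d\tilde\phi],$$
where $\tilde\phi$ is any lift of $\phi$. Put
$$\beta=\beta_1\cdots\beta_l:H(B_lh)\to H(Ah).$$

Let $\phi\in C(B_kg)$ and $\psi\in C(Ag^{-1})$ be cocycles. Then $\tilde\phi\cup\psi$ lifts $\phi\cup\psi\in C(B_k)$, and $d(\tilde\phi\cup\psi)=d\tilde\phi\cup\psi$. This proves the **projection formula**
$$\beta(\alpha)\cup\gamma=\beta(\alpha\cup\gamma)\qquad\text{for }\alpha\in H(B_lg),\ \gamma\in H(Ag^{-1}).\tag{4}$$

Since $g$ acts trivially on $B_l$, the $0$-cochain $g\in B_lg$ is a cocycle. We will apply (4) to $\alpha=[g]$ and $\gamma=1_{g^{-1}}$.

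**Step 1. The generator $1_g$ exists, and**
$$\beta[g]=\prod_{i=1}^l(1-g_i)\cdot1_g.\tag{5}$$

Suppose that a cocycle $\phi\in C(B_kg)$ has order $\le l-k$ and leading symbol $c\,\theta_{k+1}\cdots\theta_l\,g$, with $c\in\mathbb C$. Lift its values by a linear section $B_k\to B_{k-1}$ sending $1$ to $1$. Then $d\tilde\phi$ has order $\le l-k+1$ and leading symbol
$$\kappa(c\,\theta_{k+1}\cdots\theta_l\,g)=c\sum_{i=1}^l(1-g_i)x_i\,\theta_i\theta_{k+1}\cdots\theta_l\,g=c\,(1-g_k)\,x_k\,\theta_k\cdots\theta_l\,g .$$
The terms with $i<k$ vanish in $B_{k-1}$, and those with $i>k$ repeat a $\theta_i$. So $x_k^{-1}d\tilde\phi$ has leading symbol $c(1-g_k)\theta_k\cdots\theta_l\,g$. Starting from $\phi=g$ and taking $k=l,\dots,1$ proves the claim.

**Step 2. We have**
$$\beta\bigl([g]\cup1_{g^{-1}}\bigr)=\beta\bigl[\epsilon(\theta_1\cdots\theta_l)\bigr].\tag{6}$$

The cocycle $u_{g^{-1}}$ exists by Step 1 applied to $g^{-1}$. The cocycle $g\cup u_{g^{-1}}\in C(B_l)$ has order $\le l$ and leading symbol $\theta_1\cdots\theta_l$. By Lemma 2, its class is
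$$[\epsilon(\theta_1\cdots\theta_l)]+\sum_{j<l}[\epsilon v_j],\qquad v_j\in B_l\otimes\Lambda^j,\quad \iota v_j=0 .$$
If $v\in B_k\otimes\Lambda^j$ is $\iota$-closed and $\tilde v\in B_{k-1}\otimes\Lambda^j$ lifts it, then (3) gives
$$\beta_k[\epsilon v]=[\epsilon(x_k^{-1}\iota\tilde v)].\tag{7}$$
Thus each $\beta_k$ lowers the exterior degree by one. The composite $\beta$ lowers it by $l$, so it kills $[\epsilon v_j]$ for $j<l$. This proves (6).

**Step 3. We have**
$$\beta\bigl[\epsilon(\theta_1\cdots\theta_l)\bigr]=(-1)^{l(l-1)/2}\det Q\cdot1_e.\tag{8}$$

Put $D_j=\sum_{i=1}^lQ_{ij}\,\partial/\partial\theta_i$. These operators anticommute and square to zero. By (1), $\iota=\sum_{j=1}^lx_jD_j$ on $A\otimes\Lambda(\theta_1,\dots,\theta_l)$.

Let $w_k=D_{k+1}\cdots D_l(\theta_1\cdots\theta_l)$. Since $D_jw_k=0$ for $j>k$,
$$\iota w_k\equiv x_kw_{k-1}\pmod{x_1,\dots,x_{k-1}}.$$
So $w_k$ is $\iota$-closed over $B_k$, and (7) gives $\beta_k[\epsilon w_k]=[\epsilon w_{k-1}]$. Hence $\beta$ sends $[\epsilon w_l]$ to the class of
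$$w_0=\det Q\cdot\frac{\partial}{\partial\theta_1}\cdots\frac{\partial}{\partial\theta_l}(\theta_1\cdots\theta_l)=(-1)^{l(l-1)/2}\det Q .$$
This proves (8).

Combining (5), (4), (6) and (8),
$$\prod_{i=1}^l(1-g_i)\;1_g\cup1_{g^{-1}}=\beta[g]\cup1_{g^{-1}}=\beta\bigl([g]\cup1_{g^{-1}}\bigr)=(-1)^{l(l-1)/2}\det Q\cdot1_e .\qquad∎$$

## 4. Proof of Theorem A

### Part 1

We use only that $W$ has finitely many critical points. By (1), every critical point of $W_g$ is a critical point of $W$. So $W_g$ has finitely many critical points, and the Koszul complex of its partial derivatives resolves $\operatorname{Jac}(W_g)$.

Filter $C=C(Ag)$ by the subcomplexes $F_p=C^{<p}\oplus\ker(b|_{C^p})$. The filtration is exhaustive and $F_{-1}=0$, so its spectral sequence converges [We, Theorem 5.5.1]. The cohomology of $F_p/F_{p-1}$ is $H^p(C,b)$, so the first page is (2).

For $v\in A\otimes\Lambda(\theta_j:j\notin I_g)$, the element $v\,\theta_{I_g}g$ of this page is represented by $\epsilon(v)\cup u_g$. By (3),
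$$d(\epsilon(v)\cup u_g)=\epsilon(\iota v)\cup u_g .$$
Hence the first page is the Koszul complex of the partial derivatives of $W_g$. The second page is $\operatorname{Jac}(W_g)$, concentrated in filtration degree $l_g$ and represented by the cocycles $fu_g$. This proves the first assertion.

For the second, note that $u_g\cup f'={}^gf'\,u_g$, and that ${}^gf'=f'$ in $A_g$. Thus $1_g\cup f'=f'1_g$.

### Part 2

An element $t\in G_W$ acts on cochains by
$$(t\cdot\phi)(a_1,\dots,a_p)=t\,\phi({}^{t^{-1}}a_1,\dots,{}^{t^{-1}}a_p)\,t^{-1}.$$
This action preserves $d$, $\cup$ and each sector. Comparing leading symbols and using Lemma 1 gives
$$t\cdot(f1_g)=\Bigl(\prod_{i\in I_g}t_i^{-1}\Bigr)\,{}^tf\,1_g.\tag{9}$$

Suppose that $\det t\ne1$ and $I_t\subseteq I_g\cap I_h\cap I_{gh}$. By (9) and part 1, $t$ acts on each of $H(Ag)$, $H(Ah)$ and $H(Agh)$ by the scalar $(\det t)^{-1}$. It therefore acts on $1_g\cup1_h$ both by $(\det t)^{-1}$ and by $(\det t)^{-2}$, so this product is zero.

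It remains to find such a $t$ when $g,h,gh\ne e$.

*Chain.* All three elements move $x_1$. Take $t=(\exp(2\pi\sqrt{-1}/n_1),1,\dots,1)$.

*Loop.* All three elements move every variable. Let $\zeta$ be a primitive root of unity of order $D=n_1\cdots n_N-(-1)^N$. Put $m_i=(-1)^{i-1}n_1\cdots n_{i-1}$ and $t_i=\zeta^{m_i}$. Since $m_{N+1}\equiv1\pmod D$, we have $t\in G_W$. The $m_i$ alternate in sign and strictly increase in absolute value, so
$$0<|m_1+\dots+m_N|<|m_N|\le D .$$
Hence $\det t\ne1$.

### Part 3

For $1\le i\le l=l_g$,
$$\partial_iW=\bigl(n_ix_i^{n_i-2}x_{i+1}\bigr)\,x_i+\bigl(x_{i-1}^{n_{i-1}-1}\bigr)\,x_{i-1}.$$
For a chain, the second term is absent when $i=1$. For a loop, indices are read modulo $N$. Take the two bracketed expressions as $Q_{ii}$ and $Q_{i,i-1}$, and let all other entries be zero.

For a chain, $Q$ is triangular, so
$$\det Q=\prod_{i=1}^ln_ix_i^{n_i-2}x_{i+1}.$$
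For a loop, only the identity and one $N$-cycle contribute, so
$$\det Q=\bigl(n_1\cdots n_N+(-1)^{N-1}\bigr)\prod_{i=1}^Nx_i^{n_i-1}.$$
In both cases $\det Q/\prod_{i\le l}(1-g_i)$ equals $\operatorname{Hess}^g(W)$ as a polynomial. Theorem B gives the result.

### Part 4

Let $W$ have $r$ elementary summands, and number the variables block by block. The group $G_W$ is the product of the symmetry groups of the blocks. Write $g=g^{(1)}\cdots g^{(r)}$ accordingly.

If $I_g\cap I_h=\emptyset$, then $u_g\cup u_h$ has order $\le l_{gh}$ and leading symbol $\theta_{I_g}\theta_{I_h}\,gh$. By Lemma 1, $1_g\cup1_h=\pm1_{gh}$, with the sign determined by $\theta_{I_g}\theta_{I_h}=\pm\theta_{I_{gh}}$. Hence generators belonging to different blocks supercommute, and
$$1_g=1_{g^{(1)}}\cup\dots\cup1_{g^{(r)}} .$$

For symmetries supported in one block, the proofs of parts 2 and 3 apply unchanged to $W$: the matrix $Q$ is the same, and $t$ is extended by the identity. Therefore the map
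$$f_11_{g^{(1)}}\otimes\dots\otimes f_r1_{g^{(r)}}\longmapsto f_1\cdots f_r\,1_g$$
from the graded tensor product is multiplicative. It is bijective by part 1, since the Jacobian ring of a sum in disjoint variables is the tensor product of the Jacobian rings. This completes the proof of Theorem A. ∎

## 5. The pairing and the $G$-Frobenius structure

Assume that the origin is the only critical point of $W$. Let $\operatorname{Res}_W(f)$ be the Grothendieck residue of $f\,dx_1\cdots dx_N$ with denominators $\partial_1W,\dots,\partial_NW$. As in [HLL], define $\eta(\alpha,\alpha')$ by applying $\operatorname{Res}_W$ to the component of $\alpha\cup\alpha'$ in $H(Ae)=\operatorname{Jac}(W)$.

We use two classical properties of residues [GH, Chapter 5, §1]. The *transformation law* says that a residue is unchanged when its column of denominators is multiplied by a matrix and its numerator by the determinant of that matrix, provided both systems have an isolated zero. *Local duality* says that the residue pairing on the Jacobian ring is nondegenerate.

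**Corollary C.** *For $g\in G_W$ and $f,f'\in\operatorname{Jac}(W_g)$,*
$$\eta(f1_g,\,f'1_{g^{-1}})=\frac{(-1)^{l_g(l_g-1)/2}}{\prod_{i\in I_g}(1-g_i)}\operatorname{Res}_{W_g}(ff').$$
*In particular, $\eta$ is nondegenerate.*

*Proof.* Number the variables as in Section 3. The matrix $\operatorname{diag}(Q,\mathrm{Id})$ carries $(x_1,\dots,x_l,\partial_{l+1}W,\dots,\partial_NW)$ to $(\partial_1W,\dots,\partial_NW)$. For $F\in A$, the transformation law gives
$$\operatorname{Res}_W(F\det Q)=\operatorname{Res}\begin{bmatrix}F\,dx_1\cdots dx_N\\ x_1,\dots,x_l,\partial_{l+1}W,\dots,\partial_NW\end{bmatrix}=\operatorname{Res}_{W_g}\bigl(F|_{x_1=\dots=x_l=0}\bigr).$$
Now apply Theorem B and part 1 of Theorem A, which was proved for all such $W$. Nondegeneracy follows from local duality for $W_g$. ∎

A remark in [HLL] anticipates this agreement with the residue pairing of $W_g$ beyond the invertible case. Corollary C establishes it for isolated singularities and gives the constant.

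**Corollary D.** *Suppose also that $W$ is weighted homogeneous of degree $1$, with weights $0<q_i<1$, and that $G\subseteq G_W$ is finite. Then $H(A[G])$, with the pairing $\eta$ and the character $\chi=\det$, is a special $G$-Frobenius algebra in the sense of Kaufmann [K], as formulated in [HLL].*

*Proof.* The product is associative, unital, $G$-graded and $G$-equivariant by construction. The definition of $\eta$ shows that it pairs only inverse sectors and is compatible with the product. It is nondegenerate by Corollary C. A change of variables gives $\operatorname{Res}_W({}^tf)=\chi(t)^{-2}\operatorname{Res}_W(f)$, which is the required equivariance of $\eta$.

By part 1 of Theorem A and (9), each sector is generated over $H(Ae)$ by the $G$-eigenvector $1_g$, and $g$ acts on $H(Ag)$ by $\chi(g)^{-1}$.

Twisted commutativity is the identity
$$\alpha\cup\alpha'=(-1)^{|\alpha||\alpha'|}\,\alpha'\cup(h^{-1}\cdot\alpha),\qquad \alpha'\in H(Ah).$$
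It holds for every curved algebra with a finite group of symmetries [S, §2.2]. For invertible $W$ it can also be read off from Theorem A and (9), since $\operatorname{Hess}^{g^{-1}}(W)=(-1)^{l_g}\chi(g)\operatorname{Hess}^g(W)$ in each block.

It remains to check the trace axiom, by the direct calculation of [K]. As $G$ is abelian, the axiom says that, for $f\in\operatorname{Jac}(W)$,
$$\chi(h)\operatorname{Str}\bigl(f\circ h\mid H(Ag)\bigr)=\chi(g)^{-1}\operatorname{Str}\bigl(g^{-1}\circ f\mid H(Ah)\bigr).$$
Both sides vanish if $f$ has positive weight, so take $f=1$. The graded Koszul resolution gives
$$\operatorname{Tr}\bigl(h\mid\operatorname{Jac}(W_g)\bigr)=\lim_{s\to1}\prod_{j\notin I_g}\frac{1-h_j^{-1}s^{1-q_j}}{1-h_js^{q_j}}=\prod_{j\in I_h\setminus I_g}(-h_j^{-1})\prod_{j\notin I_g\cup I_h}(q_j^{-1}-1).$$
By (9), and since $1_g$ has parity $l_g$, the left side of the axiom equals
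$$(-1)^{|I_g\cup I_h|}\prod_{j\notin I_g\cup I_h}(q_j^{-1}-1).$$
The right side is obtained by replacing $(g,h)$ with $(h,g^{-1})$, which leaves this expression unchanged. ∎
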